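\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ag}{\mathcal{S}^{\mathrm{a.g.}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\he}[1]{^{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\lcm}{lcm}

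\title[Parametrization in analytically generated structures]
{A short proof of the parametrization theorem for analytically generated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Carmon's theorem that sets definable in an
analytically generated sharply o-minimal structure admit polynomially
effective parametrizations by real complex cells. The proof applies the
cellular theorems of Binyamini--Carmon--Novikov, without modification, to
products of a bounded number of cells.

We also show that the cylindrical form of the theorem, as originally
formulated, cannot hold with polynomial bounds, and we prove that it holds up
to power substitutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Binyamini and Novikov~\cite{BN} introduced complex cells in order to
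parametrize semialgebraic and subanalytic sets. Binyamini, Carmon and
Novikov~\cite{BCN} carried the cellular parametrization and preparation
theorems over to the sharply o-minimal structures of~\cite{BNZ}. The resulting
theorems, the \#CPT and the \#CPrT, concern complex hypersurfaces of a single
cell. They do not address real sets built from hypersurfaces of many different
cells by projections and complements. These sets form the \emph{analytically
generated} structure $\ag$ studied by Carmon~\cite{Car}, and the purpose of this
paper is to give a short proof of the parametrization theorem for them.

Throughout, $\{\cS_{F,D}\}$ is a sharply o-minimal structure with sharp cell
decomposition. A set is \emph{compatible} with $S$ if it is contained in $S$ or
disjoint from $S$. The remaining terms are recalled in
Section~\ref{sec:setup}.

\begin{introthm}\label{thm:A}
Let $S_1,\dots,S_k\subset\R^n$ belong to $\ag_{F,D}$ and let $\sigma>0$. There
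are $\poly_F(D,k,1/\sigma)$ prepared real cellular maps
$f_j:\cC_j\he\sigma\to\CC^n$, each in $\cS_{O_F(1),\poly_F(D)}$, such that the
sets $f_j(\R_+\cC_j)$ cover $\R^n$ and every set $f_j(\R_+\cC_j\he\sigma)$ is
compatible with every $S_i$.
\end{introthm}

When $\cS$ is itself analytically generated, meaning that its filtration is
equivalent to that of $\ag$, this is \cite[Theorem~A]{Car}. We have stated it
under the more general hypotheses of \cite[Theorem~3.1]{Car}. In~\cite{Car} the
parametrization theorem leads to a sharp Yomdin--Gromov lemma, to Wilkie's
conjecture for $\ag$, and to a preparation theorem which is used
in~\cite{BCN2}. We do not revisit these deductions.

In \cite[Theorem~3.1]{Car} the collection $\{f_j\}$ is further asserted to be
\emph{cylindrical}: the maps sharing a given base map should cover the whole
cylinder over its image. This assertion cannot be kept as it stands. For the
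curves $y^p=x$ with $p\le D$, it forces a map of degree at least
$\lcm(1,\dots,D)$ (Proposition~\ref{prop:example}). It becomes true once base
maps which differ by a power substitution are identified
(Definition~\ref{def:cyl}).

\begin{introthm}\label{thm:B}
The collection in Theorem~\ref{thm:A} can be chosen cylindrical up to powers,
with bounds of the same form.
\end{introthm}

Theorem~\ref{thm:A} is proved in Section~\ref{sec:param}. The counterexample
and Theorem~\ref{thm:B} occupy Section~\ref{sec:cyl}, and play no part in that
proof.

\subsection{Difference from the earlier proofs}
The argument of~\cite{Car} moves all the hypersurfaces occurring in the sets
$S_i$ onto common cells. Besides the \#CPT and the \#CPrT, it has three
ingredients. The first is a normal form for definable sets
\cite[Lemma~3.11]{Car}. The second is a simultaneous cover of many cells
\cite[Lemma~3.12]{Car}, which rests on the clustering estimates of~\cite{BN}.
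The third consists of cylindrical versions of the refinement theorem, the
\#CPT and the \#CPrT, to be obtained by modifying their proofs
\cite[Remark~3.8]{Car}. This last ingredient is what handles complements of
projections, and it is the one affected by the example above. An earlier
construction of Binyamini \cite[Section~6]{Bin}, for log-Noetherian functions,
is effective but does not give polynomial bounds.

Our proof of Theorem~\ref{thm:A} needs none of the three ingredients. A product
of cells is a cell, so a set defined existentially from \emph{boundedly many}
cellular images can be parametrized by working in a single cell
(Lemma~\ref{lem:product}). Boundedly many are enough, because each piece of a
decomposition into graphs and bands is determined by its base and at most two
walls (Lemma~\ref{lem:boolean}).

Both devices have classical sources. Passing to a product is the usual way to
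intersect subanalytic sets; see~\cite{BM}. Complements are obtained from cell
decompositions in, for example,~\cite{Wil}. The principle that each cell
depends on boundedly many of the given sets appears in~\cite{CEGS} and
\cite[Theorem~2.5]{Bas}, and related arguments give the sharp cell
decompositions of~\cite{BV,BNZ}. Our contribution is the observation that
together they remove any need for a common complex domain.

\section{Cells and analytically generated structures}\label{sec:setup}

This section recalls the definitions and the one theorem on cells that the
proof of Theorem~\ref{thm:A} uses. For details see
\cite[Section~2 and Appendix~A]{BCN}.

\subsection{Complexity}
The filtration $\{\cS_{F,D}\}$ increases with the format $F$ and the degree
$D\ge1$. The format of a set is at least the dimension of its ambient space,
and the following rules hold.
\begin{itemize}
\item[(a)] The zero set in $\R^n$ of a polynomial of degree at most $D$ is in
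$\cS_{n,D}$.
\item[(b)] Complementation, and the projection $\pi$ omitting the last
coordinate, preserve $\cS_{F,D}$.
\item[(c)] If $T\in\cS_{F,D}$, then $T\times\R$ and $\R\times T$ are in
$\cS_{F+1,D}$.
\item[(d)] A finite union or intersection of sets $T_i\in\cS_{F,D_i}$ is in
$\cS_{F,\sum D_i}$.
\end{itemize}

Fix $F$ and $D$. We call a set or a map \emph{controlled} if it lies in
$\cS_{O_F(1),\poly_F(D)}$. These bounds never involve $k$ or $\sigma$. When a
statement has controlled input, the bounds in its conclusion depend on those
assumed for the input. We only form chains of $O_F(1)$ such statements, so the
form of the bounds is preserved.

A first-order formula of length $O_F(1)$ in controlled sets, with arbitrary real
parameters, defines a controlled set. A controlled set has $\poly_F(D)$
connected components, and by sharp cell decomposition each of them is
controlled \cite[Section~2.1]{BCN}.

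\subsection{Cells and charts}
The cell of length $0$ is $\CC^0$. A \emph{cell} of length $\ell$ is a set
$\cC'\odot\cF=\{(z,w):z\in\cC',\ w\in\cF(z)\}$, where the base $\cC'$ is a cell
of length $\ell-1$ and the fiber $\cF$ is one of
\begin{gather*}
*=\{0\},\qquad D(r)=\{|w|<|r|\},\qquad D_\circ(r)=\{0<|w|<|r|\},\\
D_\infty(r)=\{|r|<|w|\},\qquad A(r_1,r_2)=\{|r_1|<|w|<|r_2|\}.
\end{gather*}
The \emph{radii} are nowhere vanishing holomorphic functions on $\cC'$, with
$|r_1|<|r_2|$. The complexity of a cell, or of a map on it, includes that of
all its radii.

The extension $\cC^\delta$ is formed by extending the base, multiplying inner
radii by $\delta$ and dividing outer radii by $\delta$. The notation presupposes
that the radii continue to the extended base with the same properties. In
$\cC\he\sigma$ one chooses $\delta\in(0,1)$ by $\sigma=2\pi\delta/(1-\delta^2)$
in the coordinates of type $D$, and by $\sigma=\pi^2/(2|\log\delta|)$ in the
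others. Decreasing $\sigma$ enlarges the extension, so we may take all such
parameters to be at most $1$. Then $\cC^{1/2}\subset\cC\he\sigma$.

A holomorphic map is \emph{real} if it commutes with complex conjugation, a cell
is real if its radii are, and a set is \emph{symmetric} if it is invariant under
conjugation. For a real cell put $\R\cC=\cC\cap\R^\ell$. The \emph{positive
part} $\R_+\cC$ consists of the real points whose coordinates not of type $*$
are positive. It is connected, it projects onto the positive part of the base,
and a holomorphic function on $\cC$ is determined by its values there. Changing
signs, we take all radii to be positive on positive parts. A product of real
cells is a real cell, whose extensions and positive part are computed factor by
factor.

A holomorphic map $f:\cC\to\CC^\ell$ is \emph{cellular} if $f_i$ depends only on
$z_1,\dots,z_i$, and $\partial f_i/\partial z_i$ vanishes nowhere unless $z_i$
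has type $*$. Such maps preserve dimension. A cellular map is \emph{prepared} if
\[
f_i(z)=\theta_i(z_1,\dots,z_{i-1})\pm z_i^{q_i},\qquad
q_i\in\mathbb Z\setminus\{0\},
\]
for all $i$, where we take $q_i=1$ in coordinates of type $*$.

\begin{definition}[{\cite[Definition~2.1]{Car}}]
A \emph{generator} of format $F$ and degree $D$ is a set $Z\cap\R\cC$, where
$\cC^{1/2}$ is a real cell, $Z\subset\cC^{1/2}$ is a symmetric analytic
hypersurface, and both lie in $\cS_{F,D}$. The filtration $\{\ag_{F,D}\}$ is the
smallest one which contains the generators and obeys (a)--(d).
\end{definition}

\begin{definition}
A \emph{$\sigma$-chart} of length $n$ is a controlled prepared real cellular map
$f:\cC\he\sigma\to\CC^n$. We say \emph{chart} when $\sigma$ is immaterial. Put
\[
[f]=f(\R_+\cC),\qquad [f]^+=f(\R_+\cC\he\sigma).
\]
We call $[f]$ a \emph{patch}.
\end{definition}

A chart is injective on the positive part of its domain. Its first $m$
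components form a chart $f_{1..m}$, and $[f_{1..m}]$, $[f_{1..m}]^+$ are the
projections of $[f]$, $[f]^+$ to $\R^m$. We call $f'=f_{1..n-1}$ the
\emph{base} of $f$. As a function of $z_i$ alone, $f_i$ has controlled level
sets of cardinality $|q_i|$. Hence
\begin{equation}\label{eq:q}
|q_i|=\poly_F(D),
\end{equation}
and the centers $\theta_i$ are controlled as well.

\subsection{Parametrization in a single cell}
The following is the real \#CPT followed by the real \#CPrT.

\begin{theorem}[{\cite[Theorems~2.37 and~2.39, Appendix~A]{BCN}}]\label{thm:cpt}
Let $g:\cC^{1/2}\to\CC^\ell$ be a real cellular map and let
$Z_1,\dots,Z_k\subset\cC^{1/2}$ be symmetric analytic hypersurfaces, all
controlled. There are $\poly_F(D,k,1/\sigma)$ controlled real cellular maps
$v_j:\cB_j\he\sigma\to\cC^{1/2}$ such that the sets $v_j(\R_+\cB_j)$ cover
$\R\cC$, each $v_j(\cB_j\he\sigma)$ is compatible with each $Z_i$, and each
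$g\circ v_j$ is prepared.
\end{theorem}

Until Section~\ref{sec:cyl} we only need $k=O_F(1)$ and $g=\mathrm{id}$, in
which case the $v_j$ are $\sigma$-charts. We use the theorem with the boundary
equations of $\cC$ added, as in \cite[Section~6.1]{Bin} and~\cite{Car}.

\begin{corollary}\label{cor:signs}
In Theorem~\ref{thm:cpt} we may also require that each set
$v_j(\R_+\cB_j\he\sigma)$ lie in $\R\cC$, and that the coordinates, together
with $O_F(1)$ given controlled real holomorphic functions on $\cC^{1/2}$, have
constant sign ($+$, $0$ or $-$) on it.
\end{corollary}

\begin{proof}
Take the given functions, the coordinates $z_i$, and the functions $z_i^2-r^2$
for each radius $r$ of the $i$-th fiber. Add to the hypersurfaces the zero sets
of those which do not vanish identically. Then all these functions have
constant sign on the connected set $v_j(\R_+\cB_j\he\sigma)$. The signs of the
$z_i^2-r^2$ decide membership in $\R\cC$, so this set is compatible with
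$\R\cC$. Discard the maps for which it misses $\R\cC$.
\end{proof}

\section{Parametrization of real sets}\label{sec:param}

In the language of charts, Theorem~\ref{thm:A} reads as follows.

\begin{theorem}\label{thm:main}
Let $S_1,\dots,S_k\subset\R^n$ belong to $\ag_{F,D}$. Then $\R^n$ is covered by
the patches of $\poly_F(D,k,1/\sigma)$ $\sigma$-charts $f$ such that each
$[f]^+$ is compatible with each $S_i$.
\end{theorem}

\subsection{Proof of the parametrization theorem}
We need two lemmas. The first deals with at most three patches at a time.

\begin{lemma}\label{lem:product}
Let $X_1,\dots,X_m$ be patches, $0\le m\le3$, and let $n=O_F(1)$. Let $\Phi$ be
a Boolean combination of $O_F(1)$ polynomial inequalities of degree at most $D$.
Then
\[
X=\{x\in\R^n:\Phi(x,y)\text{ holds for some }y\in X_1\times\dots\times X_m\}
\]
is the union of the patches of $\poly_F(D,1/\sigma)$ $\sigma$-charts $f$, all of
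which satisfy $[f]^+\subset X$.
\end{lemma}

\begin{proof}
Write $X_i=g_i(\R_+\cC_i)$ with $g_i$ a chart, and put
$g=g_1\times\dots\times g_m$ and $\cC=\cC_1\times\dots\times\cC_m$. Then $X$ is
the projection to $\R^n$ of
\[
Y=\{(x,z)\in\R^n\times\R_+\cC:\Phi(x,g(z))\}.
\]
The space $\R^n$ is covered by the $2^n$ cells $\cE$ which are products of
copies of $D(2)$ and $D_\infty(1)$. Apply Corollary~\ref{cor:signs} to each cell
$\cE\times\cC$ and the functions $P(x,g(z))$, where $P$ runs over the
polynomials in $\Phi$. We get $\poly_F(D,1/\sigma)$ $\sigma$-charts $v$ whose
patches cover $\R^n\times\R\cC$. Each $[v]^+$ lies in $\R^n\times\R\cC$, and the
coordinates and the functions $P(x,g(z))$ have constant sign on it. Hence
$[v]^+$ is compatible with $Y$. The charts with $[v]^+\subset Y$ have patches
covering $Y$, and their truncations $f=v_{1..n}$ are the required charts.
\end{proof}

The second lemma deals with any number of patches. Below,
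Lemma~\ref{lem:product} and Corollary~\ref{cor:signs} are used with $\sigma=1$
unless we say otherwise.

\begin{lemma}\label{lem:boolean}
Let $X_1,\dots,X_k\subset\R^n$ be patches, $n=O_F(1)$. Then $\R^n$ is covered by
$\poly_F(D,k)$ patches, each compatible with every $X_i$. In particular, every
Boolean combination of the $X_i$ is a union of $\poly_F(D,k)$ patches.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

Let $X_i=f(\R_+(\cC'\odot\cF))$, where $f(z,w)=(f'(z),\theta(z)+\eps w^q)$ and
$\eps=\pm1$. Since $f'$ is injective on $\R_+\cC'$, we may regard $\theta$, and
$\theta+\eps r^q$ for each radius $r$ of $\cF$, as functions on $[f']$. Call
them the \emph{walls} of $X_i$. As $w^q$ is monotone for $w>0$, the set $X_i$
is the graph of a wall, or the open band between two walls, or the open band
between a wall and $\pm\infty$. The graph of each wall is a patch, parametrized
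by $\cC'\odot *$; its chart is controlled by~\eqref{eq:q}.

The sets $X_1,\dots,X_k$ have at most $3k$ walls in all. For each ordered pair
$a,b$ of them, let
\[
E_{ab}=\{x\in\R^{n-1}:a(x)\text{ and }b(x)\text{ are defined and }a(x)\le b(x)\}.
\]
Lemma~\ref{lem:product}, applied to the graphs of $a$ and $b$, shows that
$E_{ab}$ is a union of $\poly_F(D)$ patches. By induction, $\R^{n-1}$ is covered
by $\poly_F(D,k)$ patches $B$ compatible with all of these patches, and hence
with every $E_{ab}$.

Fix such a $B$. Since $E_{aa}$ is the domain of $a$, each wall is defined
everywhere or nowhere on $B$. Any two walls defined on $B$ satisfy the same one
of the relations $<$, $=$, $>$ at all of its points. List their distinct
restrictions to $B$ as $a_1<\dots<a_N$, and put $a_0=-\infty$ and
$a_{N+1}=+\infty$. Then $B\times\R$ is the union of the $2N+1\le6k+1$ sets
\begin{align*}
&\{(x,y):x\in B,\ y=a_j(x)\}, && 1\le j\le N,\\
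&\{(x,y):x\in B,\ a_j(x)<y<a_{j+1}(x)\}, && 0\le j\le N.
\end{align*}
Each of these is compatible with every $X_i$, by the description of $X_i$ in
terms of its walls. Each is defined existentially, by linear conditions, from
$B$ and the graphs of at most two walls. By Lemma~\ref{lem:product}, each is
therefore a union of $\poly_F(D)$ patches.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that for $m\le G\le F$, every set $S\subset\R^m$ in $\ag_{G,D}$ is a
union of $\poly_F(D)$ patches. We use induction on $2G-m$, which lies between
$0$ and $2F$.

Take a construction of $S$ by the rules (a)--(d), and undo the Boolean
operations at its end. Since degrees add in (d), this expresses $S$ as a Boolean
combination of at most $D$ sets, each of one of the following kinds:
\begin{enumerate}
\item a generator of format $G$ and degree $D$;
\item the zero set of a polynomial of degree at most $D$;
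\item $\pi(T)$, with $T\subset\R^{m+1}$ in $\ag_{G,D}$;
\item $T\times\R$ or $\R\times T$, with $T\subset\R^{m-1}$ in $\ag_{G-1,D}$.
\end{enumerate}
Each of these is a union of $\poly_F(D)$ patches. For the first kind this is
Corollary~\ref{cor:signs}, and for the second it is Lemma~\ref{lem:product} with
no patches. In the last two kinds the induction parameter of $T$ is smaller by
one. So $T$ is a union of $\poly_F(D)$ patches, and we apply
Lemma~\ref{lem:product} to each of them. The claim now follows from
Lemma~\ref{lem:boolean}.

Write each $S_i$ as a union of $\poly_F(D)$ patches, and apply
Lemma~\ref{lem:boolean} to all these patches together. We get a cover of $\R^n$
by $\poly_F(D,k)$ patches $X$, each compatible with every $S_i$. Finally,
Lemma~\ref{lem:product} with the given $\sigma$ covers each $X$ by the patches
of $\poly_F(D,1/\sigma)$ $\sigma$-charts $f$ with $[f]^+\subset X$.
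\end{proof}

\section{Cylindrical collections}\label{sec:cyl}

Call two charts $f,g$, on extensions of cells $\cB,\cC$ of length $n$,
\emph{equivalent} if some substitution
$P(z)=(z_1^{\lambda_1},\dots,z_n^{\lambda_n})$ with $\lambda_i\in\mathbb Q_{>0}$
maps $\R_+\cB$ onto $\R_+\cC$ and satisfies $f=g\circ P$ there. Equivalent
charts have equal patches and equivalent bases.

\begin{definition}\label{def:cyl}
A collection of charts of length $n$ is \emph{cylindrical up to powers} if
$n=0$, or if its collection of bases is cylindrical up to powers and, for each
base $b$, the patches of the members with base equivalent to $b$ cover
$[b]\times\R$.
\end{definition}

This property depends only on the equivalence classes of the members. Replacing
``equivalent'' by ``equal'' gives the \emph{cylindrical} collections of
\cite[Definition~3.7]{Car}, a notion which makes sense with no bound on
complexity. We first show that equality is too much to ask.

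\begin{proposition}\label{prop:example}
Let $D\ge2$, and let $S_p=\{(x,y):y^p=x\}\in\ag_{2,D}$ for $1\le p\le D$. Let
$\{f_j:\cC_j\he\sigma\to\CC^2\}$ be a finite cylindrical collection of prepared
real cellular maps such that the sets $f_j(\R_+\cC_j)$ cover $\R^2$ and are
compatible with every $S_p$. Then the exponent $q_1$ of some $f_j$ is divisible
by $\lcm(1,\dots,D)$.
\end{proposition}

Since $\lcm(1,\dots,D)$ grows exponentially, \eqref{eq:q} shows that such a
collection cannot satisfy the complexity bound of Theorem~\ref{thm:A} for large
$D$.

\begin{proof}
Some base map $b(z)=c\pm z^q$, defined on $\cB\he\sigma$, satisfies
$b(\R_+\cB)\supset(0,\eta)$ for some $\eta>0$. For each $p$, cylindricity gives
an $f_j$ with base $b$ such that $f_j(\R_+\cC_j)$ meets $S_p$, and so lies in
$S_p$. The last fiber of $\cC_j$ is then $*$. By the identity principle, the
second component of $f_j$ is a holomorphic $p$-th root of $b$ on
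$\cB\he\sigma$.

The zeros of the cellular map $b$ are simple, so the case $p=2$ shows that $b$
has no zeros in $\cB\he\sigma$. But $b$ tends to $0$ at some point of the
closure of $\R_+\cB$ in $[0,\infty]$. This point lies outside $\cB\he\sigma$, so
it is $0$ or $\infty$, and therefore $c=0$. Thus $b=\pm z^q$ has winding number
$q$ along a circle in $\cB$ centered at the origin. As $b$ has a $p$-th root,
$p$ divides $q$.
\end{proof}

\subsection{Ramified covers}
The example shows that each function must be allowed its own ramified cover of
the base, as in the proof of the cellular parametrization theorem in~\cite{BN}.
We recall these covers from \cite[Section~2.6]{BN}.

Let $\cU$ be a controlled real cell and let $\nu=\poly_F(D)$ be a positive
integer. Let $R_\nu$ raise the coordinates of types $D_\circ$, $D_\infty$, $A$
to the power $\nu$ and fix the others, and put
$\cU_{\times\nu}=R_\nu^{-1}(\cU)$. The winding numbers of these coordinates
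identify $\pi_1(\cU)$ with a free abelian group, and
$R_\nu:\cU_{\times\nu}\to\cU$ is the covering belonging to $\nu\pi_1(\cU)$. It
is a bijection on positive parts.

It follows that after composition with $R_\nu$, a nowhere vanishing holomorphic
function on $\cU$ has a $\nu$-th root, and a holomorphic map from $\cU$ to a
real cell $\cV$ lifts to $\cV_{\times\nu}$. If the function is positive on
$\R_+\cU$, or the map preserves positive parts, we choose the root or lift with
the same property. Roots and lifts of controlled data are controlled, since
their graphs are connected components of controlled sets. In particular,
$\cU_{\times\nu}$ is a controlled real cell. If $\cU\he\tau$ exists and
$\nu\tau\le\sigma$, then $(\cU_{\times\nu})\he\sigma$ exists and $R_\nu$ maps it
into $\cU\he\tau$.

Call a map $u:\R_+\cU\to\R^m$ \emph{Puiseux on $\cU$} if, for some
$\nu=\poly_F(D)$, the map $u\circ R_\nu$ extends to a controlled holomorphic
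map $\tilde u$ on $\cU_{\times\nu}$. Its \emph{complex range} is
$\tilde u(\cU_{\times\nu})$, which does not depend on $\nu$. Any $O_F(1)$ such
maps admit a common $\nu$. The previous paragraph gives two closure properties.
\begin{itemize}
\item[(P1)] Let $v:\R_+\cU\to\R_+\cV$ be Puiseux with complex range in $\cV$,
and let $u$ be Puiseux on $\cV$. Then $u\circ v$ is Puiseux, and its complex
range lies in that of $u$.
\item[(P2)] If $u>0$ is Puiseux, its complex range omits $0$, and $q\ne0$ is an
integer with $|q|=\poly_F(D)$, then $u^{1/q}$ is Puiseux.
\end{itemize}

For charts $f$ on $\cB\he\sigma$ and $g$ on $\cC\he\rho$, write $f\prec g$ if
$f=g\circ u$ on $\R_+\cB\he\sigma$ for a Puiseux map
$u:\R_+\cB\he\sigma\to\R_+\cC$ whose complex range lies in $\cC\he\rho$. This
implies $[f]^+\subset[g]$, and by (P1) the relation is transitive.

We also use the fundamental lemma for $\CC\setminus\{0,1\}$ from~\cite{BN}, in
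the following weak form. \emph{For each $\ell$ there is $\rho_\ell>0$ such that,
for every cell $\cU\he{\rho_\ell}$ of length $\ell$ and every holomorphic
$t:\cU\he{\rho_\ell}\to\CC\setminus\{0,1\}$, the set $t(\cU)$ has spherical
diameter less than $1/10$.} (The cells of~\cite{BN} have bounded radii and no
fibers $D_\infty$. One reduces to that case by inverting the coordinates of
type $D_\infty$ and then dividing each coordinate by its outer radius.)

\begin{lemma}\label{lem:puiseux}
Let $g$ be a chart and let $t_1,\dots,t_k$ be Puiseux functions on its domain
$\cC\he\rho$. Then $[g]$ is covered by the patches of $\poly_F(D,k,1/\sigma)$
$\sigma$-charts $g\circ v\prec g$ such that, for each $i$, either $t_i\circ v$
is identically $0$ or $1$, or its complex range omits $0$ and $1$ and has
spherical diameter less than $1/10$.
\end{lemma}

\begin{proof}
We first arrange only that each $t_i\circ v$ vanishes identically or has complex
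range omitting $0$. We use induction on $\dim\cC$. For each $t_i\not\equiv0$,
with its own $\nu_i$, the set $Z_i=R_{\nu_i}(\{\tilde t_i=0\})$ is a controlled
symmetric analytic hypersurface, possibly empty, because $R_{\nu_i}$ is a finite
covering. Apply Corollary~\ref{cor:signs} to $g$ and the $Z_i$, and keep the
maps $v$ which send the positive part into $\R_+\cC$. If the image of $v$ avoids
every $Z_i$, then $v$ is as required. Otherwise the image lies in some $Z_i$,
so the domain of $v$ has smaller dimension, and we apply the induction
hypothesis to $g\circ v$ and the functions $t_i\circ v$.

Now do this for the $2k$ functions $t_i$ and $t_i-1$, with a parameter $\tau$ in
place of $\sigma$. The functions $t_i\circ v$ become holomorphic on cells
$(\cB\he\tau)_{\times\nu}$, with a bound on $\nu$ independent of $\tau$. By the
formulas for $\delta$ in Section~\ref{sec:setup}, we can choose
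$1/\tau=\poly_F(D,1/\sigma)$ so that $(\cB\he\tau)_{\times\nu}$ contains the
$\{\rho_\ell\}$-extension of $(\cB\he\sigma)_{\times\nu}$, where $\ell$ is the
length of $\cC$. Restrict $v$ to $\cB\he\sigma$ and apply the fundamental lemma.
\end{proof}

\subsection{Proof of the cylindrical version}

\begin{proposition}\label{prop:refine}
Let $g_1,\dots,g_k$ be charts of length $n$. There is a collection of
$\poly_F(D,k,1/\sigma)$ $\sigma$-charts $f$, cylindrical up to powers, whose
patches cover $\R^n$, and such that $f\prec g_i$ whenever $[f]$ meets $[g_i]$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

\emph{Step 1: all properties except cylindricity.} Apply the induction
hypothesis, with parameter $1$, to the bases $g_i'$. Let $b$ be one of the
resulting charts. Let $e$ be one of the five $1$-charts given by $\pm w$ on
$D(2)$, by $\pm w$ on $D_\infty(1)$, and by $w$ on $*$. The patches of the
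products $b\times e$ cover $\R^n$.

Fix $b$ and $e$. Consider each $g=g_i$ with $b\prec g'$, say $b=g'\circ u$. Let
$\cC=\cC'\odot\cF$ be its cell and $\theta+\eps w^q$ its last component. The
functions
\[
t(z,w)=\eps\bigl(e(w)-\theta(u(z))\bigr),\qquad
t_r=t/(r\circ u)^q\quad(r\text{ a radius of }\cF)
\]
are Puiseux on the domain of $b\times e$. Apply Lemma~\ref{lem:puiseux} to
$b\times e$ and all these functions, of which there are at most $3k$.

Let $h=(b\times e)\circ v$ be one of the resulting charts, and suppose that
$[h]$ meets $[g]$ at a point $h(p)$, where $g=g_i$. Then $[b]$ meets $[g']$, so
$g$ is among the charts just considered. Pull back $u$, $t$ and $t_r$ by $v$,
keeping their names, so that
\[
h=(g'\circ u,\ \theta\circ u+\eps t).
\]
Since $g'$ is injective on $\R_+\cC'$, we have $t(p)=w^q$ for some $w$ with
$(u(p),w)\in\R_+\cC$.

If $\cF=*$, then $t(p)=0$. Hence $t\equiv0$ and $h=g\circ(u,0)\prec g$.

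Otherwise $t(p)>0$ and $t_r(p)\ne0,1$. So the complex range of $t$ omits $0$,
while that of each $t_r$ omits $0,1$ and has spherical diameter less than
$1/10$. By connectedness, $t$ and $t_r-1$ have constant sign. Thus $s=t^{1/q}$
is Puiseux by (P2), and since $t_r=(s/(r\circ u))^q$, the map $(u,s)$ takes
values in $\R_+\cC$. The diameter bound gives
$|\tilde s|<2\,|r\circ\tilde u|$ everywhere if $r$ is an outer radius, and
$|\tilde s|>\frac12|r\circ\tilde u|$ everywhere if $r$ is an inner radius. So
the complex range of $(u,s)$ lies in the domain of $g$, and
$h=g\circ(u,s)\prec g$.

\emph{Step 2: cylindricity.} Apply the induction hypothesis again, with a
parameter $\tau$, to the bases $h'$ of all the charts from Step~1. Consider a
resulting chart $b$ on $\cB\he\tau$ and a chart $h$ from Step~1, on
$(\cE\odot\cG)\he\sigma$, with $b=h'\circ u\prec h'$. The bound on the integer
$\nu$ attached to $u$ does not depend on $\tau$, so we can choose
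$\tau=\sigma/\poly_F(D)$ with $\nu\tau\le\sigma$ for all such pairs. Then
\[
f(z,w)=h(\tilde u(z),w),\qquad
(z,w)\in\bigl(\cB_{\times\nu}\odot\tilde u^*\cG\bigr)\he\sigma,
\]
is a $\sigma$-chart, where $\tilde u^*\cG$ is obtained by composing the radii of
$\cG$ with $\tilde u$. Its base $b\circ R_\nu$ is equivalent to $b$, and
$[f]=[h]\cap([b]\times\R)$.

For fixed $b$ these patches cover $[b]\times\R$, because $b\prec h'$ whenever
$[h]$ meets this cylinder. So the charts $f$ are cylindrical up to powers and
their patches cover $\R^n$. There are $\poly_F(D,k,1/\sigma)$ of them. If $[f]$
meets $[g_i]$, then so does $[h]$, and hence $h\prec g_i$. Applying (P1) to the
map $(z,w)\mapsto(\tilde u(z),w)$ gives $f\prec g_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:refine} to the charts $g_j$ given by
Theorem~\ref{thm:main} with parameter $1$. Each resulting patch $[f]$ meets some
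$[g_j]$. Then $[f]^+\subset[g_j]$, so $[f]^+$ is compatible with every $S_i$.
\end{proof}

\end{document}
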